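\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,hyperref}
\numberwithin{equation}{section}
\newcommand{\Yt}{\tilde Y}
\newcommand{\Lmax}{\Lambda_{\rm max}}
\newcommand{\Mmax}{M_{\rm max}}
\newcommand{\Tr}{\mathrm{Tr}}

\title{\bf Bounding the cutoff scale of the KNT model\\
with vacuum stability and perturbativity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Krauss-Nasri-Trodden (KNT) model generates neutrino masses at three loops
and contains a dark matter candidate. A recent scan found that renormalization
group (RG) effects make most of its sampled points inconsistent at low scales.
We derive an analytic bound that covers every point, for any masses and any
dark matter production mechanism. It rests on a linear combination of quartic
and Yukawa couplings that obeys a closed differential inequality at one loop as
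long as the vacuum is stable. Oscillation data and the limit on
$\mu\to e\gamma$ then imply that stability or perturbativity fails below
$8\times10^5\mu_0$ for both neutrino mass hierarchies, where $\mu_0$ is the
scale at which the couplings are fitted. If $\mu_0$ is the weak scale, the
inverted hierarchy with best-fit oscillation parameters always fails below the
largest mass of the model. We also obtain lower limits on
${\rm BR}(\mu\to e\gamma)$ for the points that survive.
\end{abstract}

\section{Introduction}\label{sec:intro}
Neutrino masses and dark matter (DM) both call for physics beyond the Standard
Model (SM). They can have a common origin if the neutrino masses come from
loops that contain the DM particle. Each additional loop requires larger
couplings, which raises the question of how far such a model can be
extrapolated in energy.

The Krauss-Nasri-Trodden (KNT) model~\cite{KNT} is the original three-loop
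example. Its neutrino mass matrix and DM abundance were studied in
Ref.~\cite{AN}. Cepedello et al.~\cite{CHRV} showed that lepton flavor
violation (LFV) pushes its Yukawa couplings to large values. Seto, Shindou and
Tsuyuki~\cite{SST} derived lower limits on LFV rates by assuming that all
couplings are below unity. RG limits have been studied for related models,
including the Aoki-Kanemura-Seto model~\cite{AKY}, the Zee-Babu
model~\cite{HNRS}, the scotogenic model~\cite{LPYM} and leptophilic
DM~\cite{SST25}.

The closest work to ours is that of Huesmann, Klasen and Vishnu~\cite{HKV}.
They sampled the KNT model with masses below 10~TeV and ran the couplings from
the weak scale to the scale $\Lmax$ where vacuum stability or perturbativity
fails. For the normal hierarchy (NH), $4.46\%$ of their weighted sample reaches
the largest mass $\Mmax$ of the model and $0.22\%$ reaches $5\Mmax$. For the
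inverted hierarchy (IH) the fractions are $9.23\%$ and $0.99\%$. Such fractions
depend on the priors, and they leave open whether some special choice of
parameters survives up to the unification or Planck scale.

We show that no such choice exists. If the couplings are fitted to the data at
a scale $\mu_0$, then
\begin{equation}
 \Lmax<8\times10^5\,\mu_0 \label{eq:main}
\end{equation}
on the entire parameter space, for both hierarchies. The relic density is not
used. For weak-scale input we also find a range of IH oscillation parameters,
containing the best fit with any Majorana phase, in which no point at all
reaches $\Mmax$. The main new ingredient is the identity~\eqref{eq:identity},
which eliminates the five new quartic couplings that do not enter the neutrino
masses. A second one is the determinant bound in Section~\ref{sec:low}, which
covers the region where the $\tau\tau$ entry of the neutrino mass matrix
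vanishes.

Section~\ref{sec:model} introduces the model and Section~\ref{sec:constraints}
states the assumptions and the data. The bounds are derived in
Section~\ref{sec:results}, and we conclude in Section~\ref{sec:conclusion}.
Three appendices contain the RG equations, an estimate of the loop function and
the oscillation inputs.

\section{Model overview}\label{sec:model}
The new fields are three Majorana singlets $N_i$ with masses $M_i$ and two
singly charged $SU(2)_L$-singlet scalars $S_{1,2}$ with masses $m_{S_{1,2}}$.
Only $N_i$ and $S_2$ are odd under a $\mathcal Z_2$ symmetry. In the
conventions of Ref.~\cite{HKV}, the new Yukawa terms and the quartic potential
are
\begin{align}
\mathcal L\supset{}&\Yt_{\alpha\beta}L_\alpha^TCi\tau_2L_\beta S_1^+
 +Y_{\alpha i}\overline{N_i^c}\,\ell_{R\alpha}S_2^+ +{\rm h.c.},\\
\mathcal V_4={}&\tfrac12\lambda_H|H|^4+\tfrac12\lambda_{S_1}|S_1|^4
 +\tfrac12\lambda_{S_2}|S_2|^4+\lambda_{HS_1}|H|^2|S_1|^2
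 +\lambda_{HS_2}|H|^2|S_2|^2\nonumber\\
&+\lambda_{S_1S_2}|S_1|^2|S_2|^2
 +\tfrac12\big[\lambda'_{S_1S_2}(S_1^+S_2^-)^2+{\rm h.c.}\big].
\end{align}
We write the antisymmetric matrix as
$\Yt_{\alpha\beta}=\epsilon_{\alpha\beta\gamma}f_\gamma$ and define
\begin{equation}
 p=|\lambda'_{S_1S_2}|,\qquad T_{\Yt}=\Tr(\Yt^\dagger\Yt)=2|f|^2,\qquad
 T_Y=\Tr(YY^\dagger),\qquad n_\alpha=\frac{|f_\alpha|}{|f|}.
\end{equation}
The largest eigenvalue of $YY^\dagger$ is called $y$, and
$\Mmax=\max\{M_i,m_{S_1},m_{S_2}\}$.

The normalization of the neutrino mass matrix matters for our bounds and varies
in the literature, so we rederive it. The three-loop diagram has two vertices
$2\Yt$, two vertices $Y$, one quartic vertex $2\lambda'_{S_1S_2}$, two
insertions of $M_e={\rm diag}(m_e,m_\mu,m_\tau)$ and symmetry factor one. Up to
phase conventions, and with Euclidean momenta,
\begin{align}
M_\nu&=8\lambda'_{S_1S_2}\,\Yt M_eY\,{\rm diag}(I_i)\,Y^TM_e\Yt^T,\\
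I_i&=\int\!\frac{d^4q}{(2\pi)^4}\frac{M_i}{q^2+M_i^2}
\bigg[\int\!\frac{d^4k}{(2\pi)^4}
\frac{1}{k^2(k^2+m_{S_1}^2)((k-q)^2+m_{S_2}^2)}\bigg]^2 .
\end{align}
Partial fractions and one Feynman parameter turn the bracket into
$L(s)/(16\pi^2m_{S_1}^2)$, where $s=q^2/m_{S_1}^2$ and
\begin{equation}
 L(s)=\int_0^1dz\,\ln\bigg[1+\frac{1-z}{z(1-z)s+z\,m_{S_2}^2/m_{S_1}^2}\bigg].
 \label{eq:L}
\end{equation}
The remaining measure is $q^2dq^2/(16\pi^2)$. With $\rho_i=M_i/m_{S_1}$ we
obtain
\begin{equation}
 M_\nu=\frac{\lambda'_{S_1S_2}}{(4\pi^2)^3m_{S_1}}\,
 \Yt M_eY\,{\rm diag}(F_i)\,Y^TM_e\Yt^T,\qquad
 F_i=\frac{\rho_i}{8}\int_0^\infty ds\,\frac{s\,L(s)^2}{s+\rho_i^2}.
 \label{eq:Mnu}
\end{equation}
Here $F_i$ is the loop function used in Refs.~\cite{SST,HKV}, and the power of
$\pi$ agrees with Refs.~\cite{AN,CHRV}. The prefactor printed in
Ref.~\cite{SST} is larger by $2\pi^3$ once conventions are matched. The one
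printed in Ref.~\cite{HKV} has $m_{S_2}$ in place of $m_{S_1}$. All our results
refer to Eq.~\eqref{eq:Mnu}.

We need two bounds on $\hat F=\max_iF_i$:
\begin{equation}
 \hat F<1.05,\qquad m_{S_1}\hat F<0.712\,\Mmax. \label{eq:Fbounds}
\end{equation}
The first is Eq.~(15) of Ref.~\cite{SST}, where the supremum over all mass
ratios was evaluated numerically to be $1.044$. The second is proved in
Appendix~\ref{app:loop}.

\section{Constraints}\label{sec:constraints}
We impose only a subset of the constraints considered in Ref.~\cite{HKV}.
Adding the others can only strengthen the conclusions.

\subsection{Theoretical constraints}
Vacuum stability requires, among other conditions~\cite{Kannike,HKV},
$\lambda_{S_{1,2}}>0$ and
$\lambda_{S_1S_2}-p+\sqrt{\lambda_{S_1}\lambda_{S_2}}>0$. With
$\lambda_\pm=(\lambda_{S_1}\pm\lambda_{S_2})/2$, these imply
\begin{equation}
 \sigma\equiv\lambda_++\lambda_{S_1S_2}-p\ \ge0 . \label{eq:stab}
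\end{equation}
This is stability along $H=0$, $|S_1|=|S_2|$, and it is the only stability
condition we use. For perturbativity we take the criterion of Ref.~\cite{HKV}:
$|\Yt_{\alpha\beta}|^2$, $|Y_{\alpha i}|^2$ and the moduli of the new quartic
couplings do not exceed $4\pi$.

We also work at the same order as that reference. Observables are computed at
leading order from the couplings at an input scale $\mu_0$. Above $\mu_0$ the
couplings follow the one-loop RG equations of the full model, and $\Lmax$ is
the first scale at which stability or perturbativity fails. We allow any
$M_Z\le\mu_0\le10^8$~GeV, which includes matching at the heavy masses. By
weak-scale input we mean $\mu_0\le246$~GeV.

\subsection{Experimental constraints}
Since $\Yt^Tf=0$, one neutrino is massless and $f$ is proportional to the
corresponding column of the lepton mixing matrix $U$~\cite{BM,CHRV}. Thus
$n_\alpha=|U_{\alpha1}|$ for NH and $n_\alpha=|U_{\alpha3}|$ for IH. Let
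$\bar m$ be the geometric mean of the two nonzero neutrino masses and write
$m_{\alpha\beta}=(M_\nu)_{\alpha\beta}$. The $ee$ cofactor of $M_\nu$ then
satisfies
\begin{equation}
 |m_{\mu\mu}m_{\tau\tau}-m_{\mu\tau}^2|=\bar m^2n_e^2 . \label{eq:cofactor}
\end{equation}
We let the oscillation parameters vary independently over the $3\sigma$ ranges
of NuFit-6.0~\cite{NuFit} (with Super-Kamiokande data) and leave the Majorana
phase free.

The $S_1$ and $S_2$ loops in $\mu\to e\gamma$ produce electrons of opposite
chirality, so their rates add. Keeping only the first gives~\cite{SST}
\begin{equation}
 \mathcal B\equiv{\rm BR}(\mu\to e\gamma)\ \ge\
 \frac{\alpha}{48\pi G_F^2}\,\frac{|f|^4n_e^2n_\mu^2}{m_{S_1}^4}.
\end{equation}
The MEG~II limit is $\mathcal B<\mathcal B_0=1.5\times10^{-13}$~\cite{MEG}. In
terms of $\mathcal B_0$,
\begin{equation}
 m_{S_1}\ge m_\gamma\,|f|\sqrt{n_en_\mu}\,
 \Big(\frac{\mathcal B_0}{\mathcal B}\Big)^{1/4},\qquad m_\gamma=39.2~{\rm TeV}.
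 \label{eq:meg}
\end{equation}
We call a point viable if it satisfies these experimental constraints and obeys
the theoretical ones at $\mu_0$.

\section{Analysis and results}\label{sec:results}
The data bound certain products of couplings from below, and the RG evolution
bounds the same products from above. We derive the two sides in turn.

\subsection{Minimal couplings at low energies}\label{sec:low}
The $\mu$ and $\tau$ rows of $\Yt M_e$ form the matrix
\begin{equation}
 K=\begin{pmatrix}-f_\tau m_e&0&f_em_\tau\\ f_\mu m_e&-f_em_\mu&0\end{pmatrix}.
\end{equation}
The electron mass will enter only through $m_e^2/(n_e^2m_\mu^2)$, which is below
$0.002$ for both hierarchies. In particular, the second row of $K$ has squared
norm at most $1.002\,|f|^2n_e^2m_\mu^2$. The triangle inequality applied to
Eq.~\eqref{eq:Mnu} then gives
\begin{equation}
 |m_{\tau\tau}|\le\frac{p\hat F}{(4\pi^2)^3m_{S_1}}\;y\cdot
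 1.002\,|f|^2n_e^2m_\mu^2 . \label{eq:tautau}
\end{equation}
The idea of combining this entry with $\mu\to e\gamma$ is taken from
Ref.~\cite{SST}.

As noted there, $m_{\tau\tau}$ can vanish for IH, and the other entries must
then be used. We do so through the determinant of the $\mu\tau$ block, whose
modulus is independent of all phases. For $R=KY$, the Cauchy-Binet formula
gives
\begin{equation}
 \big|\det\big(R\,{\rm diag}(F_i)R^T\big)\big|\le\hat F^2\det(RR^\dagger)
 \le\hat F^2\,\frac{T_Y^2}{4}\det(KK^\dagger).
\end{equation}
The last step holds because $\det(RR^\dagger)/\det(KK^\dagger)$ is at most the
product of the two largest eigenvalues of $YY^\dagger$. Summing the squared
minors of $K$,
\begin{equation}
 \det(KK^\dagger)=|f|^4n_e^2\big(n_e^2m_\mu^2m_\tau^2+n_\mu^2m_e^2m_\tau^2
 +n_\tau^2m_e^2m_\mu^2\big)\le1.002\,|f|^4n_e^4m_\mu^2m_\tau^2 .
\end{equation}
Together with Eq.~\eqref{eq:cofactor} this yields
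\begin{equation}
 \bar m\le\frac{p\hat F}{(4\pi^2)^3m_{S_1}}\;\frac{T_Y}{2}\cdot
 1.002\,|f|^2n_em_\mu m_\tau . \label{eq:det}
\end{equation}

Both Eq.~\eqref{eq:tautau} and Eq.~\eqref{eq:det} can be written as
\begin{equation}
 pX|f|^2\hat F\ge Q_X\,m_{S_1},\qquad
 Q_y=\frac{5.50}{\rm TeV}\,\frac{|m_{\tau\tau}|/{\rm eV}}{n_e^2},\qquad
 Q_{T_Y}=\frac{0.654}{\rm TeV}\,\frac{\bar m/{\rm eV}}{n_e},
 \label{eq:Q}
\end{equation}
with $X=y$ and $X=T_Y$, respectively. We now eliminate $m_{S_1}$ with
Eq.~\eqref{eq:meg}. The two bounds in Eq.~\eqref{eq:Fbounds} lead to
\begin{align}
 pX|f|&\ge A_X\Big(\frac{\mathcal B_0}{\mathcal B}\Big)^{1/4},
 &A_X&=\frac{Q_Xm_\gamma\sqrt{n_en_\mu}}{1.05},\label{eq:A}\\
 pX\Mmax&\ge C_X\Big(\frac{\mathcal B_0}{\mathcal B}\Big)^{1/2},
 &C_X&=\frac{Q_Xm_\gamma^2n_en_\mu}{0.712}.\label{eq:C}
\end{align}
No new mass appears in Eq.~\eqref{eq:A}. Over the $3\sigma$ ranges, the inputs
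of Appendix~\ref{app:osc} give
\begin{equation}
\begin{aligned}
 &\text{NH:}& A_y&\ge2.17,& C_y&\ge56~{\rm TeV},& Q_y&\ge0.109~{\rm TeV}^{-1},\\
 &\text{IH:}& A_{T_Y}&\ge2.44,& C_{T_Y}&\ge45~{\rm TeV},&
 Q_{T_Y}&\ge0.205~{\rm TeV}^{-1}.
\end{aligned}\label{eq:numbers}
\end{equation}

\subsection{Limits from the RG evolution}\label{sec:RG}
Most points in the scan of Ref.~\cite{HKV} fail because $\lambda_{S_2}$ turns
negative. That mechanism alone cannot give a general bound. Neglecting the
charged lepton Yukawa couplings, the equations of Appendix~\ref{app:RG} imply
\begin{equation}
 \beta_{\lambda_{S_2}}-\tfrac23\beta_{T_Y}\ge
 \big(\tfrac23T_Y-3g_1^2\big)^2+3g_1^4>0
 \qquad\text{at }\lambda_{S_2}=\tfrac23T_Y .
\end{equation}
Hence $\lambda_{S_2}$ stays positive if it starts above $2T_Y/3$, and this
choice affects neither $M_\nu$ nor LFV. A general argument must show that any
choice of quartic couplings that preserves stability leads to strong coupling
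instead.

For this purpose we define
\begin{equation}
 V=\sigma+6p,\qquad \Sigma=4T_{\Yt}+T_Y,\qquad D=4T_{\Yt}-T_Y,\qquad
 W=V+\Sigma .
\end{equation}
The weights are chosen so that the destabilizing term $\Tr(YY^\dagger
YY^\dagger)$ cancels from $\beta_W$, and the rest of the non-gauge part becomes
a sum of non-negative terms. As verified in Appendix~\ref{app:RG}, the one-loop
equations give the exact identity
\begin{align}
 \beta_W={}&W^2+8\Big(\lambda_+-\frac V4\Big)^2
 +10\Big(\lambda_-+\frac D{10}\Big)^2+2(\lambda_{HS_1}+\lambda_{HS_2})^2
 \nonumber\\
 &+2p^2+34\,\sigma p+\frac92\sigma^2+8T_{\Yt e}+2T_{Ye}\nonumber\\
 &+\frac9{10}D^2-\frac32(3g_2^2-g_1^2)D+24g_1^4
 -12g_1^2V-\frac92(g_1^2+g_2^2)\Sigma .
 \label{eq:identity}
\end{align}
The traces $T_{\Yt e}$ and $T_{Ye}$ are non-negative. The stability
condition~\eqref{eq:stab} therefore makes the second line non-negative, and it
also ensures $V\ge0$.

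It remains to bound the third line. Between $M_Z$ and $10^{14}$~GeV,
\begin{equation}
 0.12\le g_1^2\le0.2,\qquad 0.28\le g_2^2\le0.43,\qquad g_1^2+g_2^2\le5/9 .
 \label{eq:gauge}
\end{equation}
Minimizing over $D$, the first three terms of that line sum to at least
$24g_1^4-\frac58(3g_2^2-g_1^2)^2\ge-0.51$. The last two sum to at least
$-2.5W$. We arrive at a closed inequality,
\begin{equation}
 \beta_W\ \ge\ W^2-2.5W-0.51\ \ge\ (W-1.35)^2\qquad\text{for }W\ge11.7 .
 \label{eq:riccati}
\end{equation}
Every viable point starts in this range. Indeed, the weighted
arithmetic-geometric mean inequality gives
\begin{equation}
 W\ge6p+8|f|^2+T_Y\ge\big(237.1\,pT_Y|f|\big)^{2/5}, \label{eq:amgm}
\end{equation}
and Eqs.~\eqref{eq:A} and~\eqref{eq:numbers}, with $T_Y\ge y$, imply
$W(\mu_0)>12.1$. From there $W$ increases as long as the vacuum is stable.

Suppose that a viable point is consistent up to $\Lambda\le10^{14}$~GeV, and
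let $t=\ln(\Lambda/\mu_0)$. By Eq.~\eqref{eq:riccati}, $(W-1.35)^{-1}$ drops by
at least $t/(16\pi^2)$ between $\mu_0$ and $\Lambda$. Since
$W=\lambda_++\lambda_{S_1S_2}+5p+4T_{\Yt}+T_Y$, perturbativity requires
$W(\Lambda)\le4\pi(1+1+5+24+9)=160\pi$. The couplings at $\mu_0$ must therefore
satisfy
\begin{equation}
 \boxed{\;6|\lambda'_{S_1S_2}|+4\,\Tr(\Yt^\dagger\Yt)+\Tr(YY^\dagger)\ \le\
 w(t)\equiv1.35+\frac{16\pi^2}{t+\pi/10}\;}
 \label{eq:master}
\end{equation}
whatever the flavor structure and the other quartic couplings are.

The largest eigenvalue of $YY^\dagger$ obeys a separate bound.
Appendix~\ref{app:RG} gives $\beta_{4y}\ge(4y)^2-1.2\,(4y)$, which exceeds
$(4y-1.35)^2$ for $4y>1.35$. Perturbativity requires $4y\le144\pi$, so the same
integration yields $y(\mu_0)\le w/4$.

At fixed $X$, Eq.~\eqref{eq:master} implies $p\le(w-X)/6$ and
$p|f|\le(w-X)^{3/2}/(9\sqrt{24})$. Maximizing over $y\le w/4$, or over
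$T_Y\le w$, we find
\begin{equation}
 py|f|\le\frac{w^{5/2}}{271.5},\qquad pT_Y|f|\le\frac{w^{5/2}}{237.1},\qquad
 py\le\frac{w^2}{32},\qquad pT_Y\le\frac{w^2}{24}.
 \label{eq:upper}
\end{equation}
Comparing the first two with Eq.~\eqref{eq:A} bounds $w(t)$ from below, and
hence $t$ from above. The results are listed in Tab.~\ref{tab:cutoff}. Since
$\mu_0\le10^8$~GeV, they exclude $\Lambda=10^{14}$~GeV and with it every higher
scale. This proves Eq.~\eqref{eq:main}. For weak-scale input it means
$\Lmax<2\times10^8$~GeV.

\begin{table}[htbp]
\centering
\begin{tabular}{||l|c|c|c|c|c||}
\hline
Oscillation parameters & $X$ & $A_X\ge$ & $w\ge$ & $t\le$ & $\Lmax/\mu_0<$\\
\hline
NH, $3\sigma$ ranges & $y$   & 2.17 & 12.82 & 13.46 & $7.1\times10^5$\\
IH, $3\sigma$ ranges & $T_Y$ & 2.44 & 12.73 & 13.57 & $7.9\times10^5$\\
NH, best fit         & $y$   & 3.75 & 15.96 & 10.50 & $3.7\times10^4$\\
IH, best fit         & $y$   & 33.1 & 38.1  & 3.99  & $55$\\
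\hline
\end{tabular}
\caption{Upper bounds on the scale of inconsistency. Each row holds for all
masses, all couplings and every value of the Majorana phase.}
\label{tab:cutoff}
\end{table}

Matching at the heavy scale also leads to an absolute limit, because a heavier
$S_1$ needs larger couplings. Eq.~\eqref{eq:master} gives
$pT_Y|f|^2\le(w/3)^3/48$. With Eqs.~\eqref{eq:Q} and~\eqref{eq:numbers} this
becomes $m_{S_1}\le7.5~{\rm GeV}\times w(t)^3$, so that
$\Lambda\le7.5~{\rm GeV}\times(\mu_0/m_{S_1})\,w(t)^3e^t$. The function $w$ is
a sum of log-convex functions and is therefore log-convex. For $k>0$,
$w(t)^ke^t$ thus takes its maximum on any interval at an endpoint. Applying
this on $0\le t\le13.57$ gives
\begin{equation}
 \Lmax<1.3\times10^{10}~{\rm GeV}\times\frac{\mu_0}{m_{S_1}} .
 \label{eq:absolute}
\end{equation}

We next apply the criterion of Ref.~\cite{HKV}, namely consistency up to
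$\Lambda=\Mmax$ with weak-scale input. Consider IH with
\begin{equation}
 \frac{n_\mu}{n_e}|m_{\tau\tau}|
 =\frac{\sin\theta_{23}}{\tan\theta_{13}}\,|m_{\tau\tau}|\ \ge\ 0.053~{\rm eV}.
 \label{eq:region}
\end{equation}
This holds at the best fit for every Majorana phase. It holds throughout the
$3\sigma$ ranges whenever $|m_{\tau\tau}|\ge0.0126$~eV. Using
$n_en_\mu\le0.1172$, it implies $A_y\ge31.7$ and $C_y\ge629$~TeV.

Assume that such a point is consistent up to $\Mmax$. Perturbativity gives
$py\le144\pi^2$, so Eq.~\eqref{eq:C} requires $\Mmax>442$~GeV and hence
$t>0.58$. The bound on $A_y$ requires $w\ge37.49$ and hence $t<4.06$. On this
interval, Eq.~\eqref{eq:upper} gives
\begin{equation}
 py\Mmax\le\frac{246~{\rm GeV}}{32}\,w(t)^2e^t
 \le\max\{435,\,626\}~{\rm TeV},
\end{equation}
where the two numbers come from the two endpoints. This contradicts
Eq.~\eqref{eq:C}. Therefore \emph{every viable IH point satisfying
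Eq.~\eqref{eq:region} becomes inconsistent below $\Mmax$}.

\subsection{Implications for future lepton flavor violation searches}
The same inequalities bound $\mathcal B$ from below. We take weak-scale input
and $\Mmax\le10$~TeV, as in Ref.~\cite{HKV}, and require consistency up to
$k\Mmax$. Eqs.~\eqref{eq:C} and~\eqref{eq:upper} give
\begin{equation}
 \mathcal B\ge\mathcal B_0\Big(\frac{C_X}{pX\Mmax}\Big)^2,\qquad
 pX\le\min\Big\{144\pi^2,\ \frac{w(t)^2}{c_X}\Big\},
\end{equation}
with $c_y=32$ for NH and $c_{T_Y}=24$ for IH. Since $w$ decreases, we may use
$t=\ln(k\Mmax/246~{\rm GeV})$ whenever this is positive.

For $k=1$ and $\Mmax\le0.38$~TeV, the first entry of the minimum gives
$pX\Mmax\le541$~TeV. Between $0.38$ and $10$~TeV, the endpoint argument gives
$w^2\Mmax\le17200$~TeV. For $k=5$ we split the range at $0.1$~TeV, and the
corresponding numbers are $143$~TeV and $8650$~TeV. The resulting limits are
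shown in Tab.~\ref{tab:lfv}.

\begin{table}[htbp]
\centering
\begin{tabular}{||c|c|c||}
\hline
Consistent up to & Normal hierarchy & Inverted hierarchy\\
\hline
$\Mmax$  & $1.6\times10^{-15}$ & $5.9\times10^{-16}$\\
$5\Mmax$ & $6.4\times10^{-15}$ & $2.3\times10^{-15}$\\
\hline
\end{tabular}
\caption{Lower limits on ${\rm BR}(\mu\to e\gamma)$ for weak-scale input,
masses up to 10~TeV and oscillation parameters in their $3\sigma$ ranges.}
\label{tab:lfv}
\end{table}

In Ref.~\cite{HKV}, planned LFV searches were found to reach $90\%$ (NH) and
$95\%$ (IH) of the surviving sample. Tab.~\ref{tab:lfv} gives sensitivities at
which $\mu\to e\gamma$ alone is guaranteed to cover all surviving points. They
lie beyond the final MEG~II goal of $6\times10^{-14}$~\cite{MEG}. A null result
at that goal would raise the lower bounds on $w$ by a factor $2.5^{1/10}$ and
tighten Eq.~\eqref{eq:main} to $\Lmax<2.1\times10^5\mu_0$.

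\section{Conclusion}\label{sec:conclusion}
We have shown that the KNT model loses vacuum stability or perturbativity
within six decades of its input scale, everywhere in its viable parameter
space. Stability forces the combination $W$ to grow toward a Landau pole, while
neutrino masses and $\mu\to e\gamma$ prevent it from starting small. The
breakdown occurs below $2\times10^8$~GeV for weak-scale input and below
$1.3\times10^{10}$~GeV for input at $m_{S_1}$. Coannihilation or non-thermal DM
production cannot avoid it, because the relic density was never used. For
weak-scale input, the IH region~\eqref{eq:region} fails entirely below $\Mmax$.

These statements hold for one-loop running and leading-order observables, with
the mass formula~\eqref{eq:Mnu}. Two-loop running and threshold corrections are
not included and would shift the numbers. The limits bound the most favorable
point, and we do not claim that they are attained. The points sampled in
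Ref.~\cite{HKV} typically fail much earlier. For any given point,
Eq.~\eqref{eq:master} bounds $\Lmax$ without solving the RG equations.

\appendix
\section{RG equations and the identity for $W$}\label{app:RG}
We write $\beta_X=16\pi^2\mu\,dX/d\mu$ and $T_{4Y}=\Tr(YY^\dagger YY^\dagger)
\le T_Y^2$. From $(\Yt^\dagger\Yt)_{\alpha\beta}=|f|^2\delta_{\alpha\beta}
-f_\alpha f_\beta^*$ it follows that
$\Tr(\Yt^\dagger\Yt\Yt^\dagger\Yt)=T_{\Yt}^2/2$. The one-loop equations of
Ref.~\cite{HKV} then read
\begin{align}
\beta_{\lambda_{S_1}}={}&10\lambda_{S_1}^2+4\lambda_{HS_1}^2
 +2\lambda_{S_1S_2}^2+2p^2+12g_1^4
 +\lambda_{S_1}(16T_{\Yt}-12g_1^2)-32T_{\Yt}^2,\\
\beta_{\lambda_{S_2}}={}&10\lambda_{S_2}^2+4\lambda_{HS_2}^2
 +2\lambda_{S_1S_2}^2+2p^2+12g_1^4
 +\lambda_{S_2}(4T_Y-12g_1^2)-4T_{4Y},\\
\beta_{\lambda_{S_1S_2}}={}&4\lambda_{S_1S_2}^2+8\lambda_+\lambda_{S_1S_2}
 +4\lambda_{HS_1}\lambda_{HS_2}+8p^2+12g_1^4
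 +\lambda_{S_1S_2}(2\Sigma-12g_1^2),\\
\beta_p={}&p\,(4\lambda_++8\lambda_{S_1S_2}+2\Sigma-12g_1^2),\\
\beta_{T_{\Yt}}={}&12T_{\Yt}^2+2T_{\Yt e}-(3g_1^2+9g_2^2)T_{\Yt},\\
\beta_Y={}&(YY^\dagger+E_R+T_Y-3g_1^2)\,Y. \label{eq:betaY}
\end{align}
Here $T_{\Yt e}=\Tr(\Yt^\dagger\Yt E_L)$, and below $T_{Ye}=\Tr(YY^\dagger E_R)$.
The matrices $E_{L,R}$ are the positive semidefinite squares of the charged
lepton Yukawa matrix acting on left- and right-handed leptons. The gauge term
in Eq.~\eqref{eq:betaY} is printed as $-\frac95g_2^2$ in Ref.~\cite{HKV}. All
three fields at this vertex are $SU(2)_L$ singlets, and we use the hypercharge
term $-3g_1^2$.

Eq.~\eqref{eq:betaY} implies
\begin{equation}
 \beta_{T_Y}=2T_{4Y}+2T_Y^2+2T_{Ye}-6g_1^2T_Y .
\end{equation}
If $v$ is a unit eigenvector of $YY^\dagger$ with eigenvalue $y$, the right
derivative of $y$ satisfies
\begin{equation}
 \beta_y\ge v^\dagger\beta_{YY^\dagger}v
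 =2y\,(y+T_Y+v^\dagger E_Rv-3g_1^2)\ge4y^2-6g_1^2y .
\end{equation}

To obtain Eq.~\eqref{eq:identity}, abbreviate $c=\lambda_{S_1S_2}$, so that
$\sigma=\lambda_++c-p$ and $V=\lambda_++c+5p$. Adding the equations above,
\begin{align}
\beta_V={}&P+10\lambda_-^2+2D\lambda_-+2(\lambda_{HS_1}+\lambda_{HS_2})^2
 +2\Sigma V\nonumber\\
&-16T_{\Yt}^2-2T_{4Y}+24g_1^4-12g_1^2V,\\
\beta_\Sigma={}&48T_{\Yt}^2+2T_Y^2+2T_{4Y}+8T_{\Yt e}+2T_{Ye}
 -\tfrac92(g_1^2+g_2^2)\Sigma-\tfrac32(3g_2^2-g_1^2)D,
\end{align}
where
\begin{align}
P&=10\lambda_+^2+6c^2+10p^2+8\lambda_+c+20\lambda_+p+40cp\nonumber\\
 &=V^2+8\big(\lambda_+-\tfrac14V\big)^2+2p^2+34\,\sigma p+\tfrac92\sigma^2 .
\end{align}
The trace $T_{4Y}$ cancels in $\beta_V+\beta_\Sigma$. The identity follows from
$32T_{\Yt}^2+2T_Y^2=\Sigma^2+D^2$ and
$10\lambda_-^2+2D\lambda_-+D^2=10(\lambda_-+D/10)^2+\frac9{10}D^2$.

The gauge couplings obey $0<\beta_{g_1}\le\frac{15}2g_1^3$ and
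$\beta_{g_2}=-\frac{19}6g_2^3$, with $(g_1^2,g_2^2)=(0.128,\,0.425)$ at $M_Z$.
For the largest $\beta_{g_1}$ they reach $(0.193,\,0.289)$ at $10^{14}$~GeV.
On that trajectory both are monotonic and convex in $\ln\mu$, which gives
Eq.~\eqref{eq:gauge}.

\section{A bound on the loop function}\label{app:loop}
The function~\eqref{eq:L} is largest at $m_{S_2}=0$, where it equals
$L_0(s)=\ln(1+1/s)+s^{-1}\ln(1+s)$. Let $F_0(\rho)$ be the loop function in
Eq.~\eqref{eq:Mnu} with $L$ replaced by $L_0$. Since $m_{S_1}\le\Mmax$,
\begin{equation}
 m_{S_1}F_i\le\frac{M_i}{8}\int_0^\infty ds\,
 \frac{sL_0(s)^2}{s+M_i^2/\Mmax^2}=\Mmax\,F_0(M_i/\Mmax).
\end{equation}
The symmetry $L_0(1/s)=sL_0(s)$ allows us to fold the integral:
\begin{equation}
 F_0(\rho)=\frac18\int_0^1ds\,L_0(s)^2\,h(s,\rho),\qquad
 h=\frac{\rho s}{s+\rho^2}+\frac{\rho}{1+s\rho^2}.
\end{equation}
For $\rho\le1$,
\begin{equation}
 1-h=\frac{\rho^2(1-\rho)(1-s)^2+s(1+\rho^2)(1-\rho)^2}
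 {(s+\rho^2)(1+s\rho^2)}\ge0 .
\end{equation}
Unfolding the integral again, we find
\begin{equation}
 F_0(\rho)\le\frac1{16}\int_0^\infty ds\,L_0(s)^2
 =\frac{\pi^2}{24}+\frac{\zeta(3)}{4}<0.712 .
\end{equation}
Here the two squares in $L_0^2$ each integrate to $\pi^2/3$, and the cross term
integrates to $4\zeta(3)$.

\section{Oscillation inputs}\label{app:osc}
We use Table~1 of Ref.~\cite{NuFit} and write $s_{ij}=\sin\theta_{ij}$,
$c_{ij}=\cos\theta_{ij}$. The light neutrino masses are $m_{1,2,3}$.

For NH, unitarity gives $|U_{\tau2}|^2=n_\mu^2+c_{13}^2(s_{23}^2-s_{12}^2)$, so
\begin{equation}
 |m_{\tau\tau}|\ge m_3|U_{\tau3}|^2-m_2|U_{\tau2}|^2
 =c_{13}^2\big[m_3c_{23}^2-m_2(s_{23}^2-s_{12}^2)\big]-m_2n_\mu^2 .
\end{equation}
The $3\sigma$ ranges give $0.275\le s_{12}^2\le0.345$, $s_{23}^2\le0.585$,
$0.02030\le s_{13}^2\le0.02388$, $m_2\le0.008973$~eV and $m_3\ge0.04950$~eV. It
follows that
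\begin{gather}
 |m_{\tau\tau}|\ge(0.01733-0.00898\,n_\mu^2)~{\rm eV},\qquad n_e^2\le0.7103,
 \nonumber\\
 n_\mu\ge s_{12}c_{23}-c_{12}s_{23}s_{13}\ge0.237,\qquad
 n_\mu^2\le1-n_e^2\le0.361 .
\end{gather}
On this range the resulting lower bounds on $A_y$ and $C_y$ increase with
$n_\mu$, and the one on $Q_y$ decreases. Evaluating them at the appropriate
endpoints gives the first line of Eq.~\eqref{eq:numbers}.

For IH, the ranges $s_{13}^2\le0.02409$, $0.440\le s_{23}^2\le0.584$,
$m_2^2\ge2.421\times10^{-3}~{\rm eV}^2$ and
$\Delta m_{21}^2\le8.05\times10^{-5}~{\rm eV}^2$ imply
\begin{equation}
 \bar m\ge0.04878~{\rm eV},\qquad n_e\le0.1553,\qquad n_\mu\ge0.655,\qquad
 n_en_\mu\le0.1172 .
\end{equation}
These give the second line of Eq.~\eqref{eq:numbers}.

Both best fits have $s_{12}^2=0.308$ and
$\Delta m_{21}^2=7.49\times10^{-5}~{\rm eV}^2$. For NH,
$(s_{23}^2,s_{13}^2,\delta)=(0.470,\,0.02215,\,212^\circ)$ and
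$m_3^2=2.513\times10^{-3}~{\rm eV}^2$. This gives $n_e^2=0.6767$,
$n_\mu=0.335$ and $|m_{\tau\tau}|\ge0.0236$~eV. For IH,
$(s_{23}^2,s_{13}^2,\delta)=(0.550,\,0.02231,\,274^\circ)$ and
$m_2^2=2.484\times10^{-3}~{\rm eV}^2$. This gives $n_e=0.1494$,
$n_\mu=0.7333$, $|U_{\tau1}|^2=0.1716$ and $|U_{\tau2}|^2=0.3885$. Hence
$|m_{\tau\tau}|\ge m_2|U_{\tau2}|^2-m_1|U_{\tau1}|^2\ge0.0109$~eV.

\end{document}
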